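\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\PS}{\mathsf{PSPACE}}
\newcommand{\FPPS}{\mathsf{FP}^{\mathsf{PSPACE}}}
\newcommand{\IB}{\mathsf{IB}}
\newcommand{\hL}{\mathsf{L}}
\newcommand{\hR}{\mathsf{R}}
\newcommand{\dz}{\underline{0}}
\newcommand{\du}{\underline{1}}

\title{Iterated Reversible Computation by Local Swaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Eppstein's theorem that the functional
problems reducible to iterating a polynomial-time bijection form the class
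$\FPPS$, for both Turing and many-one reductions, and whether or not the
bijection must have a polynomial-time inverse or a reversible circuit. We write
an ordinary, irreversible Turing machine as a list of rewriting rules, and turn
each rule into a gate that swaps its two sides. Applying all of these gates, in
any order, gives the required circuit. The same construction yields short
completeness proofs for a one-dimensional reversible cellular automaton and for
piecewise linear bijections with a constant number of pieces.
\end{abstract}

\section{Introduction}

A \emph{reversible circuit} is built from gates that permute the values on
their wires. Such a circuit can simulate an irreversible computation by saving
the information that the computation would have erased~\cite{Ben73}. This
method fails when a small circuit is to be run exponentially many times, with
its output fed back as its input, because there is no room for the saved
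information. Nevertheless, Eppstein~\cite{Epp23} proved that iterating a
reversible circuit is as powerful as iterating any polynomial-time bijection,
and that both characterize $\FPPS$, the functions computable in polynomial time
with a $\PS$ oracle.

A natural plan for proving this is to make a computation reversible and then
to compile it into gates. Here we skip the first step. A transition of a Turing
machine replaces a short string $\alpha$ by another string $\beta$ of the same
length, and the operation that \emph{exchanges} $\alpha$ with $\beta$ is already
a reversible gate. A circuit made of these gates does not follow the machine
faithfully: it takes some steps forward, and others backward into
configurations that the machine never visited. But the configurations that lead
to a given halting configuration form a tree, the circuit performs one
transposition for each edge of this tree, and any such product of
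transpositions is a single cycle. So the circuit eventually finds the answer.
Four more rules, which attach a long path to the root of the tree, make it
hold the answer at a time that we know in advance.

\subsection{New results}

\begin{itemize}
\item We prove that Eppstein's six classes of problems reducible to iterated
bijections all equal $\FPPS$ (Theorem~\ref{thm:main}). The theorem is his, and
our contribution is the proof. It uses two elementary lemmas, one on
permutations and one on rewriting rules, and no earlier result on reversible
computation.
\item The circuit is local and acts in the same way at every position. From
this we obtain, in a paragraph each, Eppstein's completeness theorems for
one-dimensional reversible cellular automata (Corollary~\ref{cor:ca}) and for
piecewise linear bijections (Corollary~\ref{cor:plb}). In the second, we reduce
the number of pieces from polynomial to constant.
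\end{itemize}

\subsection{Related work}

Eppstein's proof~\cite{Epp23} equates the six classes by three simulations,
one of them due to Jacopini, Mentrasti, and Sontacchi~\cite{JMS90}. A fourth
simulation reduces to them the problem of finding the far end of an implicitly
defined path. The hardness of that problem is quoted from work on reversible
Turing machines~\cite{LMT00,Pap94}. Earlier, Wocjan, Janzing, Decker, and
Beth~\cite{WJDB03} had characterized the decision class $\PS$ by powers of
reversible circuits. They take the reversible machine of Lange, McKenzie, and
Tapp~\cite{LMT00}, translate it into gates, and add counters that make it idle
until a known time. Gurevich and Blass~\cite{GB21} give simple circuits for
machines that are already reversible.

The simulation of Lange, McKenzie, and Tapp is the closest ancestor of ours. It
walks around the tree of configurations, an idea that goes back to
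Sipser~\cite{Sip80}; see also Cook and McKenzie~\cite{CM87}, who treat such
walks as permutations, and Morita~\cite{Mor12}. The orbit of our circuit is
also a tour of this tree. The difference is that we do not have to program the
tour, by enumerating predecessors and recording the direction of travel, or
to compile the resulting program.

Other routes to hardness use Bennett's recursive pebbling
strategy~\cite{Ben89}, Barrington's commutator construction as applied to
$\PS$ by Cai and Furst~\cite{Bar89,CF91}, or reversible gadgets for quantified
Boolean formulas~\cite{DHHL25}. To obtain the present theorem along these
routes, one must establish a recursive simulation and then build a circuit that
steps through it. Our proof needs no recursive simulation, and no scratch wires
that have to be cleaned after each step.

The individual ingredients that we use are old. Writing a Turing machine as
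rewriting rules, and observing that determinism makes it harmless to use them
in both directions, is due to Post~\cite{Pos47}; Lewis and
Papadimitriou~\cite{LP82} use the same observation for bounded space. The fact
about transpositions on a tree is due to D\'enes~\cite{Den59}. Waiting on a
counter is used in~\cite{WJDB03,Epp23}, and our counter is the usual binary
one. To our knowledge, it has not been observed before that the two-way rules
themselves, applied once each as gates, form the desired circuit.

\section{Bijections and complexity classes}

We use the definitions of~\cite{Epp23}. Let $f$ be a function that permutes the
bitstrings of each length. We distinguish three conditions on $f$:
\begin{itemize}
\item[(b)] $f$ is computable in polynomial time;
\item[(i)] both $f$ and $f^{-1}$ are computable in polynomial time;
\item[(r)] on $N$-bit strings, $f$ is computed by an $N$-wire circuit of
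reversible gates of fixed arity, constructible in time polynomial in $N$.
\end{itemize}
A reversible circuit can be evaluated in either direction, so (r) implies (i),
and (i) implies (b). The \emph{iteration problem} for $f$ maps a pair $(n,x)$,
with $n$ in binary, to the $n$th iterate $f^{(n)}(x)$.

A \emph{Turing reduction} from a function $\varphi$ to a function $g$ is a
polynomial-time algorithm for $\varphi$ with an oracle for $g$. A
\emph{many-one reduction} is the special case $\varphi=r_1\circ g\circ r_2$,
where $r_1$ and $r_2$ are polynomial-time functions.

\begin{definition}
For $\tau\in\{\mathrm b,\mathrm i,\mathrm r\}$, the classes
$\IB_{\mathrm T,\tau}$ and $\IB_{\mathrm M,\tau}$ consist of the functions with
a Turing reduction or a many-one reduction, respectively, to the iteration
problem for some $f$ that satisfies condition~($\tau$).
\end{definition}

\begin{observation}
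\label{obs:easy}
Each of these six classes contains $\IB_{\mathrm M,\mathrm r}$ and is contained
in $\FPPS$.
\end{observation}

\begin{proof}
By definition, $\IB_{\mathrm M,\mathrm r}$ is the smallest of the six and
$\IB_{\mathrm T,\mathrm b}$ is the largest. If $f$ satisfies (b), we can compute
$f^{(n)}(x)$ in polynomial space by storing only the current iterate and a step
count. So each call to the iteration problem can be replaced by $|x|$ calls to
a $\PS$ oracle, one for each bit of the result.
\end{proof}

It remains to prove that $\FPPS\subseteq\IB_{\mathrm M,\mathrm r}$.

\section{Transpositions on trees}

The first assertion of the following lemma is due to D\'enes~\cite{Den59}.

\begin{lemma}
\label{lem:tree}
Let $T$ be a finite tree, and let $\pi$ be the product, in any order, of one
transposition $(u\;v)$ for each edge $uv$ of $T$. Then $\pi$ is a single cycle
through all vertices of $T$. If deleting one edge splits the vertices into
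components $A$ and $W$, and $|A|\le n\le|W|$, then $\pi^{(n)}$ maps $A$
into $W$.
\end{lemma}

\begin{proof}
Start from the identity and apply the transpositions one at a time. At each
stage, the cycles of the product are the components of the forest of edges used
so far. This is because the next edge joins two different components, and
transposing elements of two different cycles splices those cycles into one. At
the end there is one component, and hence one cycle.

Every transposition preserves $A$ and $W$, except for that of the deleted edge,
which exchanges one element of each. So $\pi$ sends exactly one vertex of $A$
into $W$, and its cycle lists all of $A$ followed by all of $W$. The $i$th
vertex of this list, for $1\le i\le|A|$, is sent by $\pi^{(n)}$ to the
$(i+n)$th, which is in $W$ because $|A|<i+n\le|A|+|W|$.
\end{proof}

\section{Rewriting rules as reversible gates}

\subsection{A machine and a counter}

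Fix $\varphi\in\FPPS$. By answering the oracle queries with a subroutine, we
can compute $\varphi$ on a deterministic one-tape Turing machine $M$ whose head,
on input $x$, stays within the first $p(|x|)>|x|$ cells, for some polynomial
$p$. We may assume that $M$ starts on the first cell in state $q_0$, and halts
on the first cell in a state $\hL$ that has no transitions. At that point the
$p(|x|)$ cells hold a string $y$, consisting of $\varphi(x)$ followed by blanks.

As usual, write a configuration as the contents of these cells with the state
inserted just before the scanned symbol. A transition that reads $a$ in state
$q$, writes $a'$, and enters state $q'$ becomes the \emph{machine rule}
\[
q\,a\to a'\,q'
\qquad\text{or}\qquad
c\,q\,a\to q'\,c\,a'\quad\text{(one for each tape symbol $c$)},
\]
according to whether it moves right or left. We add four new symbols
$\#,\dz,\du,\hR$ and four \emph{counter rules}
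\[
\dz\,\hL\to\hL\,\dz,\qquad
\#\,\hL\to\#\,\hR,\qquad
\hR\,\du\to\dz\,\hR,\qquad
\hR\,\dz\to\hL\,\du.
\]
Call $\hR$ and the states of $M$ \emph{heads}. Let $\Sigma$ be the set of all
our symbols, enlarged with unused ones so that $|\Sigma|=2^m$ for some constant
$m$. We regard the first position of a word as following its last one, so that
all positions are alike. If applying one rule at one position changes a word
$u$ into $v$, we call $v$ a \emph{successor} of $u$ and $u$ a
\emph{predecessor} of $v$, and join the two by an edge of the \emph{rewriting
graph}. Each side of each rule contains exactly one head, and a word with one
head can be rewritten by at most one rule, at no more than one position.

Given $x$, let $s=p(|x|)+1$ and choose $k\ge ms$. Define two words of length
$\ell=1+k+s$,
\[
u_x=\#\,\dz^k\,q_0\,x\,{\sqcup}\cdots{\sqcup}
\qquad\text{and}\qquad
h=\#\,\dz^k\,\hL\,y,
\]
where $\sqcup$ is the blank. The computation of $M$ rewrites $u_x$ into $h$.
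Let $A$ be the set of words that lead to $h$ in zero or more steps, and let $W$
be the set of words to which $h$ leads in one or more steps. Thus $u_x\in A$,
and all words in $A\cup W$ have one head.

\begin{lemma}
\label{lem:words}
The sets $A$ and $W$ are disjoint, and their union is a component of the
rewriting graph. This component is a tree with exactly one edge between $A$ and
$W$. Moreover $|A|\le 2^k\le|W|$, and the tape symbols of each word in $W$
spell $y$.
\end{lemma}

\begin{proof}
\emph{Forward from $h$.} The head first moves left, to give
$\#\,\hL\,\dz^k\,y$. The counter rules then repeatedly rewrite
$\#\,\hL\,\du^j\,\dz\cdots$ into $\#\,\hL\,\dz^j\,\du\cdots$, adding one to a
binary number whose low-order digit is on the left. After running through all
$2^k$ values, they rewrite $\#\,\hL\,\du^k\,y$ into $z=\#\,\dz^k\,\hR\,y$, which
has no successor. So $|W|\ge2^k$, and $y$ is never changed. Because the
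rewriting stops, it cannot return to $h$, so $A$ and $W$ are disjoint.

\emph{Backward from $W$.} In a word of $W$, the head is either $\hR$, or $\hL$
with no adjacent tape symbol, so the right side of a machine rule does not
occur. The right sides $\hL\,\dz$, $\#\,\hR$, $\dz\,\hR$, $\hL\,\du$ of the
counter rules exclude each other in a word with one head. Therefore each word
of $W$ has only one predecessor, the one before it on the way from $h$.

\emph{Backward from $h$.} Consider a word $\#\,\dz^k\,w$, where $w$ is a string
of $s$ states and tape symbols of $M$. It contains no right side of a counter
rule, and any right side of a machine rule lies within $w$. So its predecessors
have the same form. Since $h$ has this form, so does every word of $A$, and
$|A|\le|\Sigma|^s\le2^k$.

The set $A\cup W$ is closed under predecessors, by the definition of $A$ and
the second paragraph. It is closed under successors, because these are unique.
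Following successors leads from each of its words to $z$, so it is a tree
rooted at $z$. The only edge between $A$ and $W$ joins $h$ to its successor.
\end{proof}

\subsection{The equivalence}

\begin{definition}
The \emph{swap gate} for a rule $\alpha\to\beta$ and a position $i$ acts on the
$|\alpha|$ symbols starting at position $i$. It changes $\alpha$ to $\beta$,
changes $\beta$ to $\alpha$, and fixes every other string. A \emph{sweep} is a
circuit that applies the swap gate for every rule and every position exactly
once, in any order.
\end{definition}

\begin{theorem}[Eppstein~\cite{Epp23}]
\label{thm:main}
For all $\rho\in\{\mathrm T,\mathrm M\}$ and
$\tau\in\{\mathrm b,\mathrm i,\mathrm r\}$, we have $\IB_{\rho,\tau}=\FPPS$.
\end{theorem}

\begin{proof}
By Observation~\ref{obs:easy} it suffices to show that the function $\varphi$
above belongs to $\IB_{\mathrm M,\mathrm r}$.

Let $\pi$ be any sweep on words of length $\ell$, and let $T$ be the tree of
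Lemma~\ref{lem:words}. Since $T$ is a component of the rewriting graph, each
swap gate maps it to itself. On $T$, the gate is a product of disjoint
transpositions, one for each edge produced by its rule at its position. Every
edge of $T$ is produced by exactly one rule and position, so $\pi$ acts on $T$
as a product of one transposition per edge. Lemmas~\ref{lem:tree}
and~\ref{lem:words} now give
\begin{equation}
\label{eq:sweep}
\pi^{(2^k)}(u_x)\in W.
\end{equation}

Encode each symbol by $m$ bits. Define $f$ to be the sweep in lexicographic
order of positions and rules on bitstrings of length $m\ell$, for every
$\ell\ge3$, and the identity on other lengths. This circuit has $O(\ell)$
reversible gates of arity at most $3m$, and can be written down from the length
alone, so $f$ satisfies~(r). Let $r_2(x)=(2^k,u_x)$ with $k=ms$, and let $r_1$
delete from a word everything except the tape symbols $0$ and $1$. Both take
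polynomial time. By~\eqref{eq:sweep} and Lemma~\ref{lem:words},
$r_1\bigl(f^{(2^k)}(u_x)\bigr)=\varphi(x)$.
\end{proof}

The theorem does not prescribe a gate set, but one can be imposed. Every
permutation of $\{0,1\}^j$ is computed by a circuit of NOT, controlled-NOT, and
Toffoli gates with extra wires that begin and end at zero~\cite{Tof80}, so each
swap gate can be replaced by such a circuit of constant size.

\section{Complete problems}

Consider the problem of computing the $n$th iterate of a given reversible
circuit on a given input. It is in $\FPPS$ by direct simulation, and it is hard
for $\FPPS$ under many-one reductions by Theorem~\ref{thm:main}. From now on,
take $\varphi$ to be this complete problem, so that $\Sigma$ and the rules are
fixed. Let $G$ be the permutation of $\Sigma^3$ that applies the swap gates of
all rules, in a fixed order, at the first position of a three-symbol window.
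Applying $G$ once at each position of a word, in any order, is a sweep, to
which~\eqref{eq:sweep} applies. The two problems below are also in $\FPPS$ by
direct simulation, so we only prove hardness.

\subsection{Reversible cellular automata}

Eppstein proves the following by simulating the two-dimensional billiard-ball
automaton in one dimension, using firing squad synchronization. We need only
the block partitioning technique of Margolus~\cite{Mar84}.

\begin{corollary}
\label{cor:ca}
There is a one-dimensional reversible cellular automaton for which it is
$\FPPS$-complete to compute the configuration reached after a given number of
steps, from a given configuration with periodic boundary conditions.
\end{corollary}

\begin{proof}
Choose $k\in\{ms,ms+1,ms+2\}$ so that $3$ divides $\ell$, and let each cell hold
three consecutive symbols. One step applies $G$ at all positions congruent to
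$0$ modulo $3$, then at those congruent to $1$, and then at those congruent
to $2$. Each of these stages applies the same permutation to disjoint windows,
so the step is local, bijective, and invariant under translation by a cell.
It is also a sweep, so $\varphi(x)$ can be read off after $2^k$ steps
from $u_x$.
\end{proof}

\subsection{Piecewise linear bijections}

A \emph{piecewise linear bijection} is a permutation of a range of integers,
specified by a partition of the range into intervals and a map $t\mapsto at+b$
with integer coefficients on each interval. Eppstein's reduction uses a number
of intervals that grows with the input. We use the standard correspondence
between shifts of words and piecewise linear maps, as in Moore~\cite{Moo90}.

\begin{corollary}
\label{cor:plb}
Computing the $n$th iterate of a given piecewise linear bijection at a given
integer is $\FPPS$-complete, even when the number of pieces is bounded by an
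absolute constant.
\end{corollary}

\begin{proof}
Read words as $\ell$-digit numbers in base $d=|\Sigma|$, with $\#$ a nonzero
digit. Let $S$ be the bijection of $[0,d^\ell)$ that applies $G$ to the three
leading digits and then moves the leading digit to the end. If
$G(a_1a_2a_3)=b_1b_2b_3$ and $0\le t<d^{\ell-3}$, then
\[
S\bigl((a_1d^2+a_2d+a_3)\,d^{\ell-3}+t\bigr)=(b_2d+b_3)\,d^{\ell-2}+dt+b_1.
\]
Thus $S$ has $d^3$ pieces, each of slope $d$, and they can be listed in
polynomial time. In $\ell$ iterations, $S$ applies $G$ at every position and
rotates the word back into place. So $S^{(\ell)}$ is a sweep, and $\varphi(x)$
can be read from $S^{(\ell2^k)}(u_x)$.
\end{proof}

\section{Conclusions}

We have shown that the characterization of $\FPPS$ by iterated bijections
follows from using the rules of an irreversible machine, together with a binary
counter, as two-way gates. The order of the gates does not matter, and this
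freedom lets the same circuit serve as a cellular automaton or as a piecewise
linear map. We have not tried to make the alphabet small. It would be
interesting to know how few states suffice in Corollary~\ref{cor:ca}, and how
few pieces suffice in Corollary~\ref{cor:plb}.

\end{document}
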